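\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\begin{document}

\title[Hodge theory of LCK manifolds at the critical weights]{Hodge theory of locally conformally K\"ahler manifolds at the critical weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the hard Lefschetz theorem, the Hodge decomposition and the Hodge-Riemann relations for the twisted cohomology of degree $k$ and weight $(k-n)/2$ of a compact locally conformally K\"ahler $n$-fold, assuming only that the $k$-th twisted Betti number does not jump at this weight. This proves Kanda's conjecture outside a set of Lee classes which is determined by the homotopy type. At a jump, we bound the kernel of the Lefschetz map, and we show that the kernel of the next lower power of the metric vanishes on the K\"ahler covering.
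\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\ge 2$ and $A^{\ast}$ the space of its complex differential forms.
A Hermitian metric with fundamental form $\omega$ is locally conformally K\"ahler (LCK) if $d\omega=\theta\wedge\omega$ for a closed real $1$-form $\theta$, the Lee form.
For $a\in\C$, put $d_{a}=d-a\theta\wedge$.
We call the cohomology $H^{\ast}_{a}(M)$ of $(A^{\ast},d_{a})$ the twisted cohomology of weight $a$.
The twisted Betti number $b_{k}(a)=\dim H^{k}_{a}(M)$ depends only on the homotopy type of $M$ and the class $a[\theta]$.
We write $b_{k}^{\gen}=\min_{a}b_{k}(a)$, and say that $b_{k}$ jumps at $a$ if $b_{k}(a)>b_{k}^{\gen}$.

Hodge theory in its usual form fails on an LCK manifold unless $\theta$ is exact (\cite{V}), and one would like to know how much of it remains.
Oeljeklaus-Toma manifolds (OT-manifolds) of type $(s,1)$ are basic examples (\cite{OT}).
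Their twisted cohomology is computed in \cite{IO} and their Fr\"olicher spectral sequence degenerates by \cite{OTH}.
In \cite{K}, Kasuya describes their harmonic forms explicitly and measures how far they are from the $\partial\bar\partial$-Lemma.
These results use the special structure of OT-manifolds.
We look for statements about harmonic forms on arbitrary compact LCK manifolds.

Since $d_{1}\omega=0$, for $k\le n$ we have the Lefschetz map
\begin{equation}\label{lef}
\omega^{n-k}\wedge : H^{k}_{a}(M)\to H^{2n-k}_{a+n-k}(M).
\end{equation}
If these maps are isomorphisms for all real $a$, then $\theta$ is exact (\cite{AOT}).
For exactly one real weight, the two sides of \eqref{lef} are Poincar\'e dual to each other. This is the critical weight
\[
c_{k}=\frac{k-n}{2}.
\]
Kanda conjectures that \eqref{lef} is an isomorphism for $a=c_{k}$ on every compact LCK manifold (\cite[Conjecture 4.11]{Kan}).

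Recently Pan and Sheng proved the twisted $dd^{c}$-Lemma and the bijectivity of \eqref{lef} for all $a$ outside a locally finite subset of $\C$ (\cite{PS}).
This subset is obtained from the analytic Fredholm theorem applied to operators depending on the metric, and their theorem does not tell whether a given weight belongs to it.
As they point out, it may contain the critical weights.
This does happen, already on Hopf manifolds (Remark \ref{hopf}), and it always contains $c_{n}=0$ if $\theta$ is not exact.

In this paper we show that, at the critical weights, only the topology of $M$ can obstruct Hodge theory.
If $b_{k}$ does not jump at $c_{k}$, then the type components and the primitive components of harmonic forms are harmonic, and $H^{k}_{c_{k}}(M)$ satisfies the hard Lefschetz theorem, the Hodge decomposition and the Hodge-Riemann relations (Theorem \ref{main}).
For $k=n$ this is a statement on the ordinary de Rham cohomology.
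It follows that Kanda's conjecture holds unless the exponentials of a basis of periods of $\theta$ are algebraically dependent, and that each ray in $H^{1}(M,\R)$ contains at most finitely many Lee classes of counterexamples (Corollary \ref{kanda}).
The hypothesis holds for OT-manifolds, for Kato manifolds and for their blow-ups at points.

We also obtain results with no hypothesis on jumps.
The kernel of \eqref{lef} at $c_{k}$ has dimension at most $b_{k}(c_{k})-b_{k}^{\gen}$, and a class killed by $\omega^{n-k-1}$ vanishes on the K\"ahler covering (Theorem \ref{cover}).
If $\omega$ deforms to nearby weights and $k\le n-2$, then the bound on the kernel is an equality, so that our topological hypothesis is also necessary (Proposition \ref{nec}).
We do not prove Kanda's conjecture in full. What remains is the case in which $b_{k}$ jumps at $c_{k}$ for some $k<n$, and we do not know whether this case occurs.

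The analytic input is the generic theory of \cite{PS}.
Taking limits of harmonic forms in a family of flat bundles is a familiar device (see for instance \cite{F}).
It is effective here because the critical weights are those at which the K\"ahler codifferential of the covering is the adjoint of $d_{a}$ on $M$.

\section{Twisted cohomology and harmonic forms of LCK manifolds}

From now on, $(M,\omega,\theta)$ is a compact connected LCK manifold of dimension $n\ge2$.
Let $\pi:\hat{M}\to M$ be the smallest covering on which $\theta$ is exact, and write $\pi^{\ast}\theta=d\nu$.
Then $\hat\omega=e^{-\nu}\pi^{\ast}\omega$ is a K\"ahler form, and we call $\hat{M}$ the K\"ahler covering.
The deck group is the group of periods of $\theta$.
We take a basis $\gamma_{1},\dots,\gamma_{r}$ of it, so that $\nu\circ\gamma_{i}=\nu+\ell_{i}$ for real numbers $\ell_{1},\dots,\ell_{r}$ which are linearly independent over $\Q$.
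The map $\alpha\mapsto e^{-a\nu}\pi^{\ast}\alpha$ identifies $(A^{\ast},d_{a})$ with the complex of forms on $\hat{M}$ on which each $\gamma_{i}^{\ast}$ acts by $e^{-a\ell_{i}}$.
In particular we have a natural map
\[
\pi_{a}^{\ast}:H^{k}_{a}(M)\to H^{k}(\hat{M},\C).
\]

We recall some standard facts.

\begin{lemma}\label{top}
The set of $a\in\C$ at which $b_{k}$ jumps is locally finite and contains only finitely many real numbers.
If $e^{a\ell_{1}},\dots,e^{a\ell_{r}}$ are algebraically independent over $\Q$, then $b_{k}$ does not jump at $a$.
\end{lemma}
\begin{proof}
A triangulation of $M$ gives a finite complex of finitely generated free $\Z[T_{1}^{\pm1},\dots,T_{r}^{\pm1}]$-modules whose specialization at $T_{i}=e^{-a\ell_{i}}$ computes $H^{\ast}_{a}(M)$.
For each differential choose a non-zero minor of maximal size, and let $P$ be their product.
Then $b_{k}$ does not jump at $a$ if $P(e^{-a\ell_{1}},\dots,e^{-a\ell_{r}})\neq0$.
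As a function of $a$, this is a non-zero exponential sum with real coefficients and real exponents. Hence its zeros form a locally finite set, and only finitely many of them are real.
\end{proof}

Suppose $r=1$, and let $m_{j}(a)$ be the dimension of the eigenspace of $\gamma_{1}$ on $H_{j}(\hat{M},\C)$ for the eigenvalue $e^{-a\ell_{1}}$.
Since $H_{j}(\hat{M},\C)$ is a finitely generated module over the principal ideal domain $\C[T^{\pm1}]$, the Wang sequence gives
\begin{equation}\label{wang}
\dim\ker\pi_{a}^{\ast}=m_{k-1}(a),\qquad \dim\im\pi_{a}^{\ast}=b_{k}^{\gen}+m_{k}(a)
\end{equation}
on $H^{k}_{a}(M)$.

We return to arbitrary $r$.
Denote by $(\,,)$ the $L^{2}$-inner product of $\omega$ on $A^{\ast}$, by $L$ the operator $\omega\wedge$ and by $\Lambda$ its adjoint.
Let $\hat{d}^{\ast}$ be the codifferential of $\hat\omega$.
We define operators on $A^{\ast}$ by
\[
\delta_{a}=e^{(a-1)\nu}\,\hat{d}^{\ast}\,e^{-a\nu},\qquad \Delta_{a}=d_{a-1}\delta_{a}+\delta_{a}d_{a}.
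\]
Thus $\Delta_{a}$ is the Laplacian of $\hat\omega$, which sends forms of weight $a$ to forms of weight $a-1$.
We have $\delta_{a-1}\delta_{a}=0$.
By the K\"ahler identities on $\hat{M}$, the operator $\Delta_{a}$ preserves types and
\begin{equation}\label{comm}
d_{a+1}L=Ld_{a},\qquad \Delta_{a+1}L=L\Delta_{a},\qquad \Delta_{a-1}\Lambda=\Lambda\Delta_{a}.
\end{equation}
On $k$-forms, the $L^{2}$-density of $\hat\omega$ is $e^{(k-n)\nu}$ times that of $\omega$. Hence
\begin{equation}\label{adj}
\delta_{a}:A^{k}\to A^{k-1}\ \text{ is the adjoint of }\ d_{b}:A^{k-1}\to A^{k}\quad\text{if } a+\bar{b}=k-n
\end{equation}
(see also \cite[Lemma 2.2]{PS}).
In particular, we have
\begin{equation}\label{energy}
(\Delta_{b}\varphi,\varphi)=\Vert d_{b}\varphi\Vert^{2}+\Vert\delta_{b}\varphi\Vert^{2}\qquad(\varphi\in A^{k},\ {\rm Re}\,b=c_{k+1}).
\end{equation}

\begin{thm}[{\cite[Lemmas 3.1, 3.2 and 3.3]{PS}}]\label{PS}
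There is a locally finite set $\Sigma\subset\C$ such that the following hold for every $a\notin\Sigma$ and every $k$.
\begin{enumerate}
\item The forms in $\ker\Delta_{a}\cap A^{k}$ are $d_{a}$-closed, and $\ker\Delta_{a}\cap A^{k}\to H^{k}_{a}(M)$ is an isomorphism.
\item $A^{k}=(\ker\Delta_{a}\cap A^{k})\oplus\Delta_{a+1}A^{k}$.
\end{enumerate}
\end{thm}

By Lemma \ref{top}, we may assume that $\Sigma$ contains all jumps of all $b_{k}$.
For $t\in\R$, write $c_{k}(t)=c_{k}+\ii t$. Note that $c_{k+2}(t)=c_{k}(t)+1$.
We say that $t$ is good if $c_{k}(t)\notin\Sigma$ for $0\le k\le 2n$.
All real numbers outside a locally finite set are good.

For any $t\in\R$, we define
\[
\HH^{k}_{t}=\{\alpha\in A^{k}\mid d_{c_{k}(t)}\alpha=0,\ \delta_{c_{k}(t)}\alpha=0\},\qquad \HH_{t}=\bigoplus_{k}\HH^{k}_{t}.
\]
By \eqref{adj}, $\delta_{c_{k}(t)}$ on $A^{k}$ is the adjoint of $d_{c_{k}(t)}$ itself.
Thus $\HH^{k}_{t}$ is the usual space of harmonic $k$-forms of the elliptic complex $(A^{\ast},d_{c_{k}(t)})$ on the compact Riemannian manifold $M$, and
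\[
\HH^{k}_{t}\cong H^{k}_{c_{k}(t)}(M)
\]
for every $t$, good or not.
Denote by $\Pi_{t}$ the orthogonal projection onto $\HH_{t}$.

\begin{lemma}\label{good}
If $t$ is good, then $\dim\HH^{k}_{t}=b_{k}^{\gen}$ and $\HH_{t}$ is stable under $L$, $\Lambda$ and the projections onto types.
\end{lemma}
\begin{proof}
By definition, $\HH^{k}_{t}\subset\ker\Delta_{c_{k}(t)}\cap A^{k}$.
By Theorem \ref{PS} (1), both spaces have dimension $b_{k}(c_{k}(t))=b_{k}^{\gen}$, and so they are equal.
Now the stability follows from \eqref{comm} and the fact that $\Delta_{a}$ preserves types.
\end{proof}

\section{Hodge theory at the critical weights}

\begin{prop}\label{limit}
For any $t\in\R$, there are a sequence of good numbers $t_{i}\to t$ and a graded subspace $\GG=\bigoplus\GG^{k}\subset\HH_{t}$ such that:
\begin{enumerate}
\item $\Pi_{t_{i}}$ converges in the operator norm to the orthogonal projection $\Pi_{\GG}$ onto $\GG$;
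\item $\dim\GG^{k}=b_{k}^{\gen}$;
\item $\GG$ is stable under $L$, $\Lambda$ and the projections onto types, and $\Pi_{\GG}$ commutes with these operators.
\end{enumerate}
\end{prop}
\begin{proof}
Take good numbers $t_{i}\to t$ and orthonormal bases of the spaces $\HH^{k}_{t_{i}}$.
Each member $h$ of these bases satisfies an equation $(d+d^{\ast})h=B_{i}h$, where $d^{\ast}$ is the codifferential of $\omega$ and the $B_{i}$ are bundle maps converging in $C^{\infty}$.
By the elliptic estimate, the bases are bounded in every Sobolev norm.
After passing to a subsequence, they converge in $C^{\infty}$ to an orthonormal system of $b_{k}^{\gen}$ forms in $\HH^{k}_{t}$.
Let $\GG^{k}$ be its span. Then (1) and (2) hold.
The set consisting of $L$, $\Lambda$ and the projections onto types is closed under adjoints.
Hence by Lemma \ref{good} these bounded operators commute with $\Pi_{t_{i}}$, and therefore with $\Pi_{\GG}$.
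\end{proof}

Denote by $H^{p,q}_{a}\subset H^{p+q}_{a}(M)$ the subspace of classes represented by $d_{a}$-closed forms of type $(p,q)$.

\begin{thm}\label{main}
Let $M$ be a compact LCK manifold of dimension $n$. Let $k\le n$ and ${\rm Re}\,a=c_{k}$.
Then the kernel and the cokernel of
\[
\omega^{n-k}\wedge:H^{k}_{a}(M)\to H^{2n-k}_{a+n-k}(M)
\]
have dimension at most $b_{k}(a)-b_{k}^{\gen}$.
If $b_{k}$ does not jump at $a$, then we have the following.
\begin{enumerate}
\item This map is an isomorphism.
\item If $\alpha$ is a harmonic $k$-form of weight $a$, then so are its type components. In the Lefschetz decomposition $\alpha=\sum_{j}\omega^{j}\wedge\alpha_{j}$, each primitive form $\alpha_{j}$ is harmonic of weight $a-j$.
\item $H^{k}_{a}(M)=\bigoplus_{p+q=k}H^{p,q}_{a}$. For $a=c_{k}$ this is a real Hodge structure of weight $k$.
\item For a non-zero class $[\alpha]\in H^{p,q}_{a}$ with $p+q=k$ and $[\omega^{n-k+1}\wedge\alpha]=0$, we have
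\[
(\sqrt{-1})^{p-q}(-1)^{k(k-1)/2}\int_{M}\alpha\wedge\bar\alpha\wedge\omega^{n-k}>0.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Write $a=c_{k}(t)$ and take $\GG$ as in Proposition \ref{limit}.
The operator $L^{n-k}$ is pointwise injective on $k$-forms and sends $\GG^{k}$ into $\GG^{2n-k}\subset\HH^{2n-k}_{t}$.
A non-zero harmonic form has a non-zero cohomology class. Hence the Lefschetz map has rank at least $b_{k}^{\gen}$.
By Poincar\'e duality and complex conjugation, we have
\[
b_{2n-k}(a+n-k)=b_{k}(k-n-a)=b_{k}(\bar{a})=b_{k}(a).
\]
This gives the first assertion and (1).

Suppose $b_{k}$ does not jump at $a$. Then $\HH^{k}_{t}=\GG^{k}$.
The forms $\alpha_{j}$ are obtained from $\alpha$ by applying polynomials in $L$ and $\Lambda$. Thus (2) follows from Proposition \ref{limit} (3).
On $A^{k}$ the harmonic projection is $\Pi_{\GG}$, which preserves types.
Hence $H^{p,q}_{a}$ corresponds exactly to the harmonic forms of type $(p,q)$, and we obtain the decomposition in (3).
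If $a$ is real, then complex conjugation exchanges $H^{p,q}_{a}$ and $H^{q,p}_{a}$.

Since $a+\bar{a}+n-k=0$, by Stokes' theorem the integral in (4) depends only on $[\alpha]$. So we may assume that $\alpha$ is harmonic.
Then $L^{n-k+1}\alpha\in\GG$ is harmonic and exact, and hence it is zero.
Thus $\alpha$ is a primitive $(p,q)$-form, and (4) follows from the pointwise Hodge-Riemann relation.
\end{proof}

For $k<n$, the weight $c_{k}$ is a non-zero rational number. For $k=n$, the Lefschetz map is the identity.
Hence by Lemma \ref{top} and \eqref{wang}, we have:

\begin{cor}\label{kanda}
Kanda's conjecture holds for $(M,\omega,\theta)$ in each of the following cases.
\begin{enumerate}
\item $e^{\ell_{1}},\dots,e^{\ell_{r}}$ are algebraically independent over $\Q$.
\item $r=1$ and $\gamma_{1}$ has no positive real eigenvalue other than $1$ on $H_{j}(\hat{M},\C)$ for $j<n$.
\end{enumerate}
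Moreover, each ray in $H^{1}(M,\R)$ has a finite subset, depending only on the ray and the homotopy type of $M$, such that the conjecture holds for every LCK structure whose Lee class lies on the ray and outside this subset.
\end{cor}

Taking $k=n$ and $a=0$ in Theorem \ref{main}, we have:

\begin{cor}\label{middle}
If $\dim H^{n}(M,\C)=b_{n}^{\gen}$, then the type components of a harmonic $n$-form of the LCK metric are harmonic, and they define a Hodge structure of weight $n$ on $H^{n}(M,\R)$.
\end{cor}

\section{The Lefschetz map at a jump}

To study the classes outside $\GG$, we need to control exact forms as $t_{i}\to t$.
The Green operators are not bounded near a jump. The following estimate is nevertheless uniform in $t$.
Distances are taken in $L^{2}$.

\begin{lemma}\label{est}
Let $t$ be good, $1\le j\le n-k-1$ and $a=c_{k}(t)$. Then for any $x\in A^{k}$ we have
\[
\dist(x,\ker d_{a})\le\dist(L^{j}x,\ker d_{a+j}).
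\]
\end{lemma}
\begin{proof}
Put $b=a+1=c_{k+2}(t)$ and $\rho=\dist(x,\ker d_{a})$.
By \eqref{adj}, $\delta_{b}$ is the adjoint of $d_{a}:A^{k}\to A^{k+1}$.
Hence $x=x_{0}+\delta_{b}\psi$ with $d_{a}x_{0}=0$, $\psi\in A^{k+1}$ and $\Vert\delta_{b}\psi\Vert=\rho$.
By Theorem \ref{PS} (2), we can write
\[
\psi=h+d_{b}\delta_{b+1}\chi+\delta_{b+1}d_{b+1}\chi,\qquad\Delta_{b}h=0.
\]
We have $\delta_{b}h=0$ by \eqref{energy}.
Thus $\varphi=d_{b}\delta_{b+1}\chi$ satisfies $d_{b}\varphi=0$ and $\delta_{b}\varphi=\delta_{b}\psi$. This implies
\[
(d_{a}x,\varphi)=\rho^{2}=(\Delta_{b}\varphi,\varphi).
\]

On the summand of $A^{k+1}$ consisting of the forms $L^{m}\beta$ with $\beta$ primitive of degree $k+1-2m$, the operator $R=\Lambda^{j}L^{j}$ is the scalar
\[
\prod_{l=1}^{j}(m+l)(n-k+m-l),
\]
which is at least $1$ because $j\le n-k-1$.
By \eqref{comm} and \eqref{energy}, $\Delta_{b}$ preserves these mutually orthogonal summands and is non-negative on them.
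Put $\varphi^{\prime}=L^{j}R^{-1}\varphi$. Then $\Lambda^{j}\varphi^{\prime}=\varphi$, and using \eqref{energy} in degree $k+1+2j$ we obtain
\[
\Vert\delta_{b+j}\varphi^{\prime}\Vert^{2}\le(\Delta_{b+j}\varphi^{\prime},\varphi^{\prime})=(\Delta_{b}R^{-1}\varphi,\varphi)\le(\Delta_{b}\varphi,\varphi)=\rho^{2}.
\]
Therefore, for any $d_{a+j}$-closed form $z\in A^{k+2j}$, we have
\[
\rho^{2}=(L^{j}d_{a}x,\varphi^{\prime})=(d_{a+j}(L^{j}x-z),\varphi^{\prime})=(L^{j}x-z,\delta_{b+j}\varphi^{\prime})\le\rho\,\Vert L^{j}x-z\Vert.\qedhere
\]
\end{proof}

Fix $t\in\R$, and take $t_{i}$ and $\GG$ as in Proposition \ref{limit}.
We say that $x\in A^{m}$ is asymptotically exact if $\dist(x,d_{c_{m}(t_{i})}A^{m-1})\to0$.
A $d_{c_{m}(t)}$-exact form is asymptotically exact.

\begin{lemma}\label{asym}
Let $1\le j\le n-k-1$, $a=c_{k}(t)$ and let $\alpha\in A^{k}$ be $d_{a}$-closed.
If $L^{j}\alpha$ is asymptotically exact, then $\pi_{a}^{\ast}[\alpha]=0$.
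\end{lemma}
\begin{proof}
Put $a_{i}=c_{k}(t_{i})$.
By Lemma \ref{est}, there are $d_{a_{i}}$-closed forms $\alpha_{i}$ converging to $\alpha$ in $L^{2}$.
Write $\alpha_{i}=\Pi_{t_{i}}\alpha_{i}+d_{a_{i}}\eta_{i}$.
Since $\Pi_{t_{i}}$ vanishes on $d_{a_{i}+j}A^{k+2j-1}$, the hypothesis gives
\[
L^{j}\Pi_{\GG}\alpha=\Pi_{\GG}L^{j}\alpha=\lim\Pi_{t_{i}}L^{j}\alpha=0.
\]
Hence $\Pi_{t_{i}}\alpha_{i}\to\Pi_{\GG}\alpha=0$, and so $d_{a_{i}}\eta_{i}\to\alpha$.
Thus the closed form $e^{-a\nu}\pi^{\ast}\alpha$ is the limit in $L^{2}_{\rm loc}$ of the exact forms $d(e^{-a_{i}\nu}\pi^{\ast}\eta_{i})$.
It pairs trivially with every closed form with compact support on $\hat{M}$. By Poincar\'e duality, it is exact.
\end{proof}

\begin{thm}\label{cover}
Let $M$ be a compact LCK manifold of dimension $n$. Let $k\le n-2$ and ${\rm Re}\,a=c_{k}$.
Then the kernel of
\[
\omega^{n-k-1}\wedge:H^{k}_{a}(M)\to H^{2n-k-2}_{a+n-k-1}(M)
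\]
is contained in the kernel of $\pi_{a}^{\ast}:H^{k}_{a}(M)\to H^{k}(\hat{M},\C)$.
In particular, this map is injective if $k=1$, or if $r=1$ and $m_{k-1}(a)=0$.
\end{thm}
\begin{proof}
The inclusion is Lemma \ref{asym} for $j=n-k-1$.
For $k=1$, the kernel of $\pi_{a}^{\ast}$ is the first cohomology of the deck group $\Z^{r}$ with values in a character which is non-trivial if $r>0$. This cohomology vanishes.
The last case follows from \eqref{wang}.
\end{proof}

We say that $\omega$ deforms to nearby weights if there are $d_{1+\ii\tau}$-closed complex $2$-forms $\omega_{\tau}$, defined for small real $\tau$, which converge uniformly to $\omega$ as $\tau\to0$.
This holds if $\omega$ is $d_{1}$-exact.
It also holds if $b_{2}$ does not jump at $1$, because the harmonic projections of the complexes $(A^{\ast},d_{1+\ii\tau})$ in degree $2$ are then continuous at $\tau=0$.

\begin{prop}\label{nec}
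Suppose $\omega$ deforms to nearby weights. Let $k\le n-2$ and ${\rm Re}\,a=c_{k}$.
\begin{enumerate}
\item The kernel of \eqref{lef} has dimension exactly $b_{k}(a)-b_{k}^{\gen}$. Hence \eqref{lef} is an isomorphism if and only if $b_{k}$ does not jump at $a$.
\item If $r=1$, then $\gamma_{1}$ has no eigenvalue of absolute value $e^{(n-k)\ell_{1}/2}$ on $H_{k}(\hat{M},\C)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $a=c_{k}(t)$ and $\tau_{i}=t_{i}-t$, and let $\alpha\in\HH^{k}_{t}$ be orthogonal to $\GG^{k}$.
The forms $x_{i}=\omega_{\tau_{i}}\wedge\alpha$ are $d_{c_{k+2}(t_{i})}$-closed and converge to $L\alpha$.
Their harmonic parts satisfy
\begin{equation}\label{small}
\Pi_{t_{i}}x_{i}\to\Pi_{\GG}L\alpha=L\Pi_{\GG}\alpha=0.
\end{equation}
Let $\beta\in A^{k}$ be $d_{a}$-closed and put $y_{i}=\omega_{\tau_{i}}\wedge\beta$.
The form $\bar{y}_{i}\wedge\omega^{n-k-2}$ is closed of weight $-c_{k+2}(t_{i})$. Thus by Stokes' theorem we have
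\[
\int_{M}\alpha\wedge\bar\beta\wedge\omega^{n-k}=\lim\int_{M}x_{i}\wedge\bar{y}_{i}\wedge\omega^{n-k-2}=\lim\int_{M}\Pi_{t_{i}}x_{i}\wedge\bar{y}_{i}\wedge\omega^{n-k-2}=0.
\]
By Poincar\'e duality, $[\alpha]$ lies in the kernel of \eqref{lef}. Together with Theorem \ref{main}, this proves (1).

By \eqref{small}, $L\alpha$ is asymptotically exact. Hence $\pi_{a}^{\ast}[\alpha]=0$ by Lemma \ref{asym}.
Thus $\pi_{a}^{\ast}$ has rank at most $b_{k}^{\gen}$, and \eqref{wang} gives $m_{k}(a)=0$. Since $t$ is arbitrary, (2) follows.
\end{proof}

\section{Oeljeklaus-Toma manifolds and other examples}

Let $K$ be a number field with real embeddings $\sigma_{1},\dots,\sigma_{s}$ ($s>0$) and exactly two non-real embeddings $\sigma_{s+1},\bar\sigma_{s+1}$.
Let $U$ be a group of totally positive units of rank $s$ whose image under $(\log\sigma_{1},\dots,\log\sigma_{s})$ is a lattice in $\R^{s}$.
The OT-manifold $M$ of type $(s,1)$ is the quotient of $H^{s}\times\C$ by $U\ltimes\mathcal{O}_{K}$, where $H$ is the upper half plane. Its dimension is $n=s+1$.
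The K\"ahler potential $\prod_{j}({\rm Im}\,w_{j})^{-1}+\vert z\vert^{2}$ defines an LCK metric on $M$ (\cite{OT}).
An element $u\in U$ multiplies this potential by the algebraic number $\vert\sigma_{s+1}(u)\vert^{2}=\prod_{j\le s}\sigma_{j}(u)^{-1}$, so Corollary \ref{kanda} (1) does not apply.
The twisted Betti numbers do jump at non-zero real weights (\cite{IO}).

A Kato manifold is a compact complex manifold with a global spherical shell (\cite{Ka}). Many of them are LCK (\cite{B,IOPR}).

\begin{prop}
Let $M$ be an OT-manifold of type $(s,1)$ with the above Lee class, an LCK Kato manifold, or an iterated blow-up of one of these at points with the induced Lee class.
Then $b_{k}$ does not jump at $c_{k}$ for any $k\le n$.
Hence all conclusions of Theorem \ref{main} at $a=c_{k}$, and of Corollary \ref{middle}, hold for every LCK metric with this Lee class.
\end{prop}
\begin{proof}
Let $M$ be an OT-manifold. The following computation is a special case of \cite{IO}.
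The manifold $M$ is a torus bundle over $T^{s}$ with monodromy $U$.
The cohomology of the fiber is a sum of characters of $U$. Each of them is a product of the $\sigma_{j}$ for $j$ in a subset $J\subset\{1,\dots,s\}$ and of $m\in\{0,1,2\}$ non-real embeddings, and it lies in degree $\vert J\vert+m$.
For real $a$, such a character contributes to the Leray spectral sequence of $H^{\ast}_{a}(M)$ only if it is equal to $\vert\sigma_{s+1}\vert^{2a}$. It then contributes only in the degrees between $\vert J\vert+m$ and $\vert J\vert+m+s$.
Taking absolute values, we obtain
\[
\sum_{j\in J}\log\sigma_{j}=\left(\frac{m}{2}-a\right)\sum_{j=1}^{s}\log\sigma_{j}
\]
on $U$. Hence either $J=\emptyset$ and $a=m/2$, or $J=\{1,\dots,s\}$ and $a=m/2-1$.
In the first case the degrees are at most $s+m$, while $a$ is critical in degree $s+m+1$.
In the second case the degrees are at least $s+m$, while $a$ is critical in degree $s+m-1$.
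Thus $b_{k}(c_{k})=0$ for every $k$.

Cutting a Kato manifold along its spherical shell, we see that it is the connected sum of $S^{1}\times S^{2n-1}$ and a simply connected closed manifold $N$.
Hence $b_{k}(a)=\dim H^{k}(N,\C)$ for $2\le k\le n$ and all $a$.
Since its first Betti number is $1$, it is not K\"ahler and the Lee class is not zero. So $b_{0}(a)=b_{1}(a)=0$ for real $a\neq0$.

A blow-up at a point is a connected sum with $\overline{\C P}^{n}$. It changes each function $b_{k}(a)$ by a constant.
\end{proof}

\begin{rem}\label{hopf}
The twisted $dd^{c}$-Lemma can fail at a critical weight at which no Betti number jumps, and the Dolbeault analogue of Kanda's conjecture is false.
Consider the Hopf manifold $M=(\C^{n}\setminus\{0\})/\langle z\mapsto2z\rangle$ with $\hat\omega=\ii\partial\bar\partial\vert z\vert^{2n}$ and $e^{-\nu}=\vert z\vert^{2n}$.
The forms of weight $c_{n-1}=-1/2$ correspond to the forms on $\C^{n}\setminus\{0\}$ which are multiplied by $2^{-n}$ under $z\mapsto2z$, and $H^{\ast}_{-1/2}(M)=0$.
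The Bochner-Martinelli form
\[
\kappa=\vert z\vert^{-2n}\sum_{j=1}^{n}(-1)^{j}\bar{z}_{j}\,d\bar{z}_{1}\wedge\dots\wedge\widehat{d\bar{z}_{j}}\wedge\dots\wedge d\bar{z}_{n}
\]
has this weight. It is $\bar\partial$-closed and not $\bar\partial$-exact, so the twisted Dolbeault cohomology is not zero and the $dd^{c}$-Lemma fails.
Moreover $\hat\omega\wedge\kappa=-\ii\bar\partial(\partial\vert z\vert^{2n}\wedge\kappa)$ is $\bar\partial$-exact in weight $1/2$.
Thus the conclusion of Theorem \ref{main} holds at weights which any theorem giving the twisted $dd^{c}$-Lemma has to exclude.
\end{rem}

\end{document}
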